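\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Classification of Entire Solutions to Higher Order Conformally Invariant Equations with Negative Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all positive solutions of the conformally invariant equation
$$\D^3u=-u^{-3}\quad\text{in }\R^3,$$
with no assumption on symmetry, growth or integrability. Every solution has finite volume, and its expansion at infinity gives a bijection between the set of solutions and an explicit convex cone of dimension $35$. For $(-\D)^mu=u^{\frac{n+2m}{n-2m}}$ in any odd dimension $3\le n<2m$, we show that solutions satisfying a moment condition are determined by their expansions, and that all admissible expansions occur if and only if $2m-n\le\frac{4n}{n-2}$. We also solve the prescribed volume problem for every $m\geq3$ and $3\le n<2m$.
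\end{abstract}

\section{Introduction to the problem}

This paper is concerned with smooth solutions of
\begin{equation}\label{eq-main}
(-\D)^mu=u^{\frac{n+2m}{n-2m}}\quad\text{in }\R^n,\quad u>0,
\end{equation}
where $n\geq3$ and $n\ne2m$. The equation says that the metric $g_u:=u^{\frac4{n-2m}}|dx|^2$ has constant $Q$-curvature of order $2m$. The dilations $u\mapsto\lambda^{\frac{n-2m}2}u(\lambda\,\cdot)$ preserve both \eqref{eq-main} and the volume
$$\Lambda_u:=\int_{\R^n}u^{\frac{2n}{n-2m}}dx.$$

When $2m<n$, every solution comes from the round sphere, by the theorems of Caffarelli--Gidas--Spruck \cite{CGS}, Lin \cite{Lin} and Wei--Xu \cite{WX}. When $2m>n$ the exponent is negative. Rigidity survives for the associated integral equation \cite{Li,Xu}, but not for the differential equation. A model case is
\begin{equation}\label{eq-6th}
\D^3u=-\frac1{u^3}\quad\text{in }\R^3,\quad u>0,
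\end{equation}
whose spherical solution is $U(x)=(315^{-1/3}+|x|^2)^{3/2}$. The growth of radial solutions was studied in \cite{DN}; see \cite{DF} for further qualitative properties. Hyder and Wei \cite{HW} proved that radial solutions of \eqref{eq-6th} realize every volume in $(0,\infty)$, whereas radial solutions of $\D^2u=-u^{-7}$ in $\R^3$ never exceed the spherical volume. For the latter equation see also \cite{CX,HW2,MR}.

Our first result describes all solutions of \eqref{eq-6th}.

\begin{theorem}\label{thm-6th}
Every solution $u$ of \eqref{eq-6th} has finite volume. There is a unique triple $(P,M,x_0)$, where $M>0$, $x_0\in\R^3$ and $P=P_2+P_3+P_4$ is a sum of homogeneous polynomials of degrees $2,3,4$, such that
\begin{equation}\label{exp6}
u(x)=P(x)+M|x-x_0|^3+o(|x|^2)\quad\text{as }|x|\to\infty.
\end{equation}
Conversely, such a triple arises from a solution of \eqref{eq-6th} if and only if
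\begin{equation}\label{adm6}
\liminf_{|x|\to\infty}\frac{P(x)+M|x-x_0|^3}{|x|^2}\geq0,
\end{equation}
and in that case it arises from exactly one solution.
\end{theorem}

The proof shows that $96\pi M$ and $x_0$ are the mass and the barycenter of $u^{-3}$. In the coordinates $(P,M,Mx_0)$ the solutions form a convex cone with non-empty interior in $\R^{35}$. By uniqueness, a solution inherits every symmetry of its expansion. In particular, $u$ is radial about $x_0$ exactly when $P$ is, up to an affine function, a linear combination of $|x-x_0|^2$ and $|x-x_0|^4$. It is a translate of a dilation of $U$ exactly when $P=0$.

Condition \eqref{adm6} allows very degenerate expansions, including some that are unbounded from below. An example, with $M=2$ and $x_0=0$, is
\begin{equation}\label{example}
P(x)+2|x|^3=(|x|-x_3)^2(2|x|+x_3)-x_1x_3.
\end{equation}
This function is at least $-C|x|^{5/3}$, and it is asymptotic to $-\frac14t^{5/3}$ along the curve $(t^{2/3},0,t)$.

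We now let $n\geq3$ be odd and $2m>n$, and we write
$$2m-n=2k-1,\qquad q:=\frac{2m+n}{2m-n}.$$
The fundamental solution of $(-\D)^m$ is $\Phi(x)=(-1)^kc_{n,m}|x|^{2k-1}$ with $c_{n,m}>0$. Let $\Pol_j$ be the space of polynomials of degree at most $j$. By a \emph{profile} we mean a function
\begin{equation}\label{profile}
S(x)=P(x)+\sum_{|\beta|\le k-1}\frac{(-1)^{|\beta|}}{\beta!}\,\mu(y^\beta)\,\partial^\beta\Phi(x),
\end{equation}
where $P\in\Pol_{2m-2}$ has no terms of degree less than $k$, and $\mu$ is a linear functional on $\Pol_{k-1}$. We call $S$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\mu(p)>0$ for every $p\in\Pol_{k-1}$ with $p\geq0$ on $\R^n$ and $p\not\equiv0$;
\item[(A2)] $\liminf_{|x|\to\infty}|x|^{-k}S(x)\geq0$.
\end{itemize}

\begin{theorem}\label{thm-gen}
Let $n\geq3$ be odd and $2m>n$. For every solution $u$ of \eqref{eq-main} with
\begin{equation}\label{moment}
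\int_{\R^n}|x|^{k-1}u^{-q}dx<\infty
\end{equation}
there is a unique profile $S_u$ such that $u=S_u+o(|x|^k)$ at infinity, and $S_u$ is admissible. The map $u\mapsto S_u$ is injective. It is onto the set of admissible profiles if and only if $2q\geq n$, that is, $2m-n\le\frac{4n}{n-2}$.
\end{theorem}

In $\R^3$ the last condition reads $m\le7$. Assumption \eqref{moment} holds, for instance, if $g_u\le C|x|^{-2}|dx|^2$ near infinity. One step in the proof of Theorem \ref{thm-6th} is to show that it is automatic for $n=m=3$. For other pairs $(n,m)$ we make no claim about solutions that violate it.

Our last theorem concerns the volume. Here $n$ may be even, and both signs are allowed.

\begin{theorem}\label{thm-vol}
Let $\Lambda>0$.
\begin{itemize}
\item[(i)] If $m\geq3$ and $3\le n<2m$, then each of the two equations $\D^mu=\pm u^{\frac{n+2m}{n-2m}}$ has a positive radial solution in $\R^n$ with $\Lambda_u=\Lambda$.
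\item[(ii)] For every homogeneous quartic polynomial $P_4\geq0$ on $\R^3$ there is a solution of \eqref{eq-6th} with $\Lambda_u=\Lambda$ and $u=P_4+O(|x|^3)$ at infinity.
\end{itemize}
\end{theorem}

Thus, in the whole range $3\le n<2m$, the volume bound of \cite{HW} is peculiar to $(n,m)=(3,2)$.

These results may be compared with the theory of the Liouville equation $(-\D)^{n/2}u=(n-1)!e^{nu}$. There a solution of finite volume is the sum of a polynomial and a logarithmic potential \cite{Lin,M1}. Solutions with a given polynomial part were constructed under coercivity assumptions in \cite{HM,WY}, and all volumes are attained for $n\geq5$ \cite{HY,H,M2}. Theorem \ref{thm-6th} assumes neither finite volume nor coercivity, and it includes uniqueness.

Finally, we comment on the proofs. The splitting of $u$ into a polynomial and a potential follows \cite{CX,Lin,M1}. Since $u^{-q}$ decreases in $u$, an energy argument shows that two solutions coincide if their difference is $o(|x|^{k-1/2})$. As \eqref{example} shows, the remainder $u-S_u$ can be larger than this. We bound it by $|x|^\alpha$ for some $\alpha<k$, using the pointwise positivity of a renormalized Green function. We then close the gap between $\alpha$ and $k-\frac12$ with the weighted positivity of $(-\D)^m$ in odd dimensions, discovered by Mayboroda and Maz'ya \cite{MM}, and with exponential weights in the manner of Agmon \cite{Agmon}. We prove the form of this positivity that we need. The number $\frac{4n}{n-2}$ already appears in a criterion excluding Dirac masses in \cite{CDDFH}, where convexity is also used to prove uniqueness of minimizers. In Theorem \ref{thm-vol}(i) the volume accumulates in a thin spherical shell, a mechanism present in \cite{HW}.

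\medskip

\noindent\textbf{Notations} We write $\la x\ra:=(1+|x|^2)^{1/2}$ and $a:=m-\frac n2$, so that $a(q-1)=n$, and $a=k-\frac12$ for odd $n$. The letters $c,C$ denote positive constants that may change from line to line. A function $f\geq0$ \emph{has moments} $\mu$ if $\int\la y\ra^{k-1}f\,dy<\infty$ and $\int pf\,dy=\mu(p)$ for all $p\in\Pol_{k-1}$; the same wording is used for measures.

\section{Proof of the theorems}

Until the proof of Theorem \ref{thm-vol} we assume that $n\geq3$ is odd and $2m>n$. We shall use two classical facts. The first is that
\begin{equation}\label{liouville}
\D^mH=0\ \text{ and }\ H\geq-C\la x\ra^{2m-2}\ \text{ in }\R^n\quad\Longrightarrow\quad H\in\Pol_{2m-2}.
\end{equation}
Indeed, after adding $C\la x\ra^{2m-2}$ we have $H\geq0$. Pizzetti's formula then gives $\int_{B_R}|H|=O(R^{n+2m-2})$, and interior estimates give $\nabla^{2m-1}H=0$.

The second is that a semialgebraic function of $r$ either vanishes for large $r$ or is asymptotic to a non-zero multiple of a power of $r$; see \cite[Appendix A.2]{Hor}. By the Tarski--Seidenberg theorem this applies to $r\mapsto\min_{|x|=r}S$ for any profile $S$. Hence (A2) implies that
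\begin{equation}\label{power}
S(x)\geq-A|x|^\alpha\quad\text{for }|x|\geq1,\qquad\text{with some }A>0,\ \alpha\in(a,k).
\end{equation}

We set
$$T(x,y):=\sum_{|\beta|\le k-1}\frac{(-y)^\beta}{\beta!}\partial^\beta\Phi(x),$$
$$E(x,y):=\Phi(x-y)-T(y,x),\qquad G(x,y):=E(x,y)-T(x,y),$$
and we write $Ef$ and $Gf$ for the corresponding integral operators. Note that $T(y,\cdot)$ is the Taylor polynomial of degree $k-1$ of $\Phi(\cdot-y)$ at the origin. If $S$ is given by \eqref{profile} and $f$ has moments $\mu$, then
\begin{equation}\label{SG}
S+Gf=P+Ef.
\end{equation}

\begin{lemma}\label{kernel}
There is $c_k>0$ such that
\begin{equation}\label{line}
\frac{d^{2k}}{dt^{2k}}(t^2+b^2)^{k-\frac12}=\frac{c_k\,b^{2k}}{(t^2+b^2)^{k+\frac12}}\quad\text{for }b>0.
\end{equation}
The kernel $G$ is continuous and, for some $\delta>0$,
$$0\le G(x,y)\le C\frac{|x|^k|y|^k}{|x|+|y|},\qquad G(x,y)\geq c|x|^{2k-1}\quad\text{if }|x-y|\le\delta|x|.$$
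\end{lemma}

\begin{proof}
Let $\varphi(t)=(t^2+b^2)^{k-1/2}$. Then $(t^2+b^2)^{k+1/2}\varphi^{(2k)}$ is a polynomial in $t$. The Laurent expansion of $\varphi$ at $+\infty$ gives $\varphi^{(2k)}=O(t^{-2k-1})$, so this polynomial is constant. The constant is positive because $\varphi^{(2k-1)}(\pm\infty)=\pm(2k-1)!$, and homogeneity gives \eqref{line}.

The kernel $G$ is continuous, symmetric and homogeneous of degree $2k-1$. For $|x|\le|y|/2$, both $E(x,y)$ and $T(x,y)$ are $O(|x|^k|y|^{k-1})$. This gives the upper bound for $|G|$.

Fix a unit vector $e$ and $y\notin\R e$, and let $g(t)=G(te,y)$ for $t\geq0$. The terms $T(te,y)$ and $T(y,te)$ are polynomials in $t$ of degree less than $2k$, so $(-1)^kg^{(2k)}>0$ by \eqref{line}. At infinity $g$ has a Laurent expansion and is $O(t^{k-1})$, so $g^{(j)}(\infty)=0$ for $j\geq k$. Integrating $k$ times from infinity, we get $g^{(k)}>0$. Since $g=O(t^k)$ at $0$, it follows that $g>0$ on $(0,\infty)$. By continuity $G\geq0$ everywhere.

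If $y=e$, then $(-1)^kg^{(2k)}$ is a positive multiple of the Dirac mass at $t=1$, and the same integrations give $g^{(k)}>0$ on $(0,1)$. Thus $G(e,e)>0$, and the last estimate follows by continuity and homogeneity.
\end{proof}

The positivity of $G$ turns a lower bound for the profile into decay of $u^{-q}$.

\begin{lemma}\label{decay}
Let $\alpha\in(a,k)$ and $A,N\geq0$. Let $f\geq0$ satisfy $\int\la y\ra^{k-1}f<\infty$, and let $u$ be a function such that
$$u\geq Gf-A|x|^\alpha-N|x|^{k-1}\ \text{ for }|x|\geq1,\qquad f\le u^{-q}\ \text{ wherever }u\geq1.$$
Then, with $C$ depending only on $n,m,\alpha,A$,
\begin{equation}\label{dyadic}
\int_{r\le|y|\le2r}f\,dy\le C\left(r^{\alpha+1-2k}+Nr^{-k}\right)\quad\text{for }r\geq1.
\end{equation}
Consequently $Gf=O(|x|^\alpha)$ at infinity, and $\int|y|^{k-1+\ve}f<\infty$ for $0<\ve<k-\alpha$.
\end{lemma}

\begin{proof}
Divide the annulus into a bounded number of pieces $D$ of diameter at most $\delta r$. If $u\geq r^\alpha$ on $D$, then
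$$\int_Df\le Cr^{n-qa}=Cr^{-a}\le Cr^{\alpha+1-2k}.$$
Otherwise $u(x)<r^\alpha$ for some $x\in D$, and Lemma \ref{kernel} gives
$$c\,r^{2k-1}\int_Df\le Gf(x)\le C(r^\alpha+Nr^{k-1}).$$
This proves \eqref{dyadic}. The remaining claims follow by summing over dyadic annuli, since $k-1<\alpha<k$ and
$$Gf(x)\le C|x|^{k-1}\int_{|y|\le|x|}|y|^kf+C|x|^k\int_{|y|\geq|x|}|y|^{k-1}f.$$
\end{proof}

\begin{lemma}\label{rep}
Let $u$ satisfy \eqref{eq-main} and \eqref{moment}, and let $\mu$ denote the moments of $f=u^{-q}$. Then
\begin{equation}\label{eq-rep}
u=S+p+Gf,
\end{equation}
where $S$ is an admissible profile with this $\mu$ and $p\in\Pol_{k-1}$. Moreover $u-S=O(|x|^\alpha)$ at infinity for some $\alpha<k$, and $\int|y|^{k-1+\ve}f<\infty$ for some $\ve>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{kernel},
\begin{equation}\label{Ebound}
|E(x,y)|\le C(|x|^k+|x|^{2k-1})\la y\ra^{k-1}.
\end{equation}
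Hence $Ef$ is well defined, $(-\D)^mEf=f$, and $u-Ef\geq-C\la x\ra^{2m-2}$. Now \eqref{liouville} and \eqref{SG} give \eqref{eq-rep}. By Lemma \ref{kernel} and dominated convergence, $Gf=o(|x|^k)$. Therefore (A2) follows from $u>0$, while (A1) follows from $f>0$. Thanks to \eqref{power} we can apply Lemma \ref{decay}, which gives the last two claims.
\end{proof}

Uniqueness will come from the next lemma. Recall that $H^m_{loc}(\R^n)\subset C^0(\R^n)$.

\begin{lemma}\label{gap}
Let $w\in H^m_{loc}(\R^n)$ be smooth away from the origin, with $(-\D)^mw\in L^1_{loc}(\R^n)$ and $w(-\D)^mw\le0$. If $w=O(|x|^\alpha)$ at infinity for some $\alpha<k$, then $w\in\Pol_{k-1}$.
\end{lemma}

\begin{proof}
We may assume $\alpha>a$. Testing with $\zeta^{2m}w$, for a cut-off function $\zeta$, and interpolating, we obtain the usual Caccioppoli inequality
\begin{equation}\label{cacc}
\sum_{j=0}^mR^{2j}\int_{B_R}|\nabla^jw|^2dx\le C\int_{B_{2R}}w^2dx.
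\end{equation}
We pass to the cylinder $Z=\R\times S^{n-1}$, with $t=\log|x|$. Let $\eta$ be a smooth non-decreasing function with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$, and set
$$\psi:=\eta(t)|x|^{-a}w,\qquad\Lc:=|x|^{2m-a}(-\D)^m|x|^a.$$
The operator $\Lc$ is a polynomial in $\partial_t$ and $\D_{S^{n-1}}$, and $\psi\Lc\psi\le0$ for $t\geq1$. Fix $\gamma_0\in(\alpha-a,\frac12)$. By \eqref{cacc}, $e^{-\gamma_0t}\psi\in H^m(Z)$.

\medskip
\noindent\textbf{Step 1} There is $c_0>0$ such that, for $0\le\gamma\le\gamma_0$ and real $\Psi\in H^m(Z)$,
\begin{equation}\label{coercive}
\la e^{-\gamma t}\Lc e^{\gamma t}\Psi,\Psi\ra\geq c_0\|\Psi\|_{H^m(Z)}^2.
\end{equation}
If $Y_l$ is a spherical harmonic of degree $l$, then
$$\Lc(e^{zt}Y_l)=\Theta_l(z)e^{zt}Y_l,\qquad\Theta_l(z)=\prod_{j=0}^{m-1}(\kappa_j^2-z^2),\quad\kappa_j=|l+2j-a|.$$
Since $2a$ is an odd integer, the $\kappa_j$ are distinct elements of $\{\frac12,\frac32,\dots\}$. Hence the intervals $[\kappa_j-\gamma,\kappa_j+\gamma]$ are disjoint subsets of $(0,\infty)$. For $z=\gamma+i\tau$ with $\tau\neq0$ this gives
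$$\sum_j|\arg(\kappa_j^2-z^2)|=\sum_j\left(\arctan\frac{\kappa_j+\gamma}{|\tau|}-\arctan\frac{\kappa_j-\gamma}{|\tau|}\right)<\frac\pi2,$$
while for $\tau=0$ every factor is positive. So $\mathrm{Re}\,\Theta_l(\gamma+i\tau)>0$. Moreover $\Theta_l(\gamma+i\tau)/(l^2+\tau^2)^m\to1$ as $l^2+\tau^2\to\infty$, uniformly in $\gamma$. Thus $\mathrm{Re}\,\Theta_l\geq c(1+l^2+\tau^2)^m$, and \eqref{coercive} follows from Plancherel's theorem.

\medskip
\noindent\textbf{Step 2} We have $\psi\in H^m(Z)$.

Suppose that $e^{-\gamma t}\psi\in H^m(Z)$ for some $\gamma\in(0,\gamma_0]$. For $L\geq1$ and small $\ve>0$ let
$$\phi_L(t):=(\gamma-\ve)t+\ve\int_{-\infty}^t\eta(s-L)\,ds,\qquad\Psi_L:=e^{-\phi_L}\psi\in H^m(Z).$$
The function $\phi_L'-\gamma$ and its derivatives are $O(\ve)$, uniformly in $L$. Hence, for $\ve\le\ve_0$ with $\ve_0$ independent of $\gamma$ and $L$, the operator $e^{-\phi_L}\Lc e^{\phi_L}$ satisfies \eqref{coercive} with constant $c_0/2$. Put $\zeta_j=1-\eta(t-j)$. Then $\zeta_j\Psi_L\to\Psi_L$ in $H^m(Z)$, and so
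$$\frac{c_0}2\|\Psi_L\|_{H^m(Z)}^2\le\lim_{j\to\infty}\int_Z\zeta_je^{-2\phi_L}\psi\Lc\psi\le\int_{\{0\le t\le1\}}e^{-2(\gamma-\ve)t}|\psi\Lc\psi|.$$
The right-hand side does not depend on $L$. Letting $L\to\infty$ we get $e^{-(\gamma-\ve)t}\psi\in H^m(Z)$. Finitely many repetitions lead from $\gamma_0$ to $0$.

\medskip
By Step 2, $\int_{|x|>1}w^2|x|^{-2m}dx<\infty$, so $\int_{B_{2R}}w^2=o(R^{2m})$. Now \eqref{cacc} gives $\nabla^mw=0$. Hence $w$ is a polynomial, and its degree is less than $k$.
\end{proof}

For existence we truncate the nonlinearity. Let $g_j\in C^1(\R)$ be equal to $t^{-q}$ for $t\geq1/j$ and affine for $t\le1/j$. Thus $g_j>0$ and $g_j'<0$.

\begin{lemma}\label{compact}
Assume $2q\geq n$. Let $S$ be an admissible profile. Let $S_j$ be profiles with the same $\mu$, whose polynomial parts converge to that of $S$, and which satisfy \eqref{power} with fixed $A$ and $\alpha$. Suppose that
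$$u_j=S_j+p_j+Gf_j,\qquad p_j\in\Pol_{k-1},\qquad f_j\text{ has moments }\mu,$$
where either $f_j=g_j(u_j)\mathbf 1_{B_j}$ for all $j$, or $u_j>0$ and $f_j=u_j^{-q}$ for all $j$. Then $(p_j)$ is bounded, and a subsequence of $(u_j)$ converges locally uniformly to a solution $u$ of \eqref{eq-main} which satisfies \eqref{moment} and $u=S+o(|x|^k)$.
\end{lemma}

\begin{proof}
Let $N_j$ be the sum of the absolute values of the coefficients of $p_j$. Since $\int f_j=\mu(1)$, Lemma \ref{decay} gives
\begin{equation}\label{dyadic2}
\int_{r\le|y|\le2r}f_j\le Cr^{\alpha+1-2k}+C\min\{1,N_jr^{-k}\}\quad\text{for }r\geq1.
\end{equation}
Assume by contradiction that, along a subsequence, $N_j\to\infty$ and $p_j/N_j\to p_*\not\equiv0$. The sums below run over $r=1,2,4,\dots$. Since $0<\alpha<k$,
\begin{equation}\label{sum}
\sum_rr^\alpha\min\{1,N_jr^{-k}\}\le CN_j^{\alpha/k}=o(N_j).
\end{equation}
As $k-1<\alpha$, this gives $\int|y|^{k-1}f_j=o(N_j)$. By Lemma \ref{kernel}, $u_j/N_j\to p_*$ locally uniformly. If $p_*$ were negative somewhere, then $u_j<0$ on a fixed ball for large $j$. In the first alternative this gives $f_j\geq j^q$ there, contradicting $\int f_j=\mu(1)$, and in the second it is excluded by assumption. Hence $p_*\geq0$, and $\mu(p_*)>0$ by (A1).

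On the other hand, $G\geq0$ gives $p_j\le u_j+C\la y\ra^\alpha$. Where $u_j\geq\la y\ra^\alpha$ we therefore have
$$p_jf_j\le Cu_j^{1-q}\le C\la y\ra^{-\alpha(q-1)},$$
which is integrable because $\alpha(q-1)>n$. Elsewhere $p_j\le C\min\{\la y\ra^\alpha,N_j\la y\ra^{k-1}\}$. From \eqref{dyadic2} and \eqref{sum} we obtain
$$\frac{\mu(p_j)}{N_j}=\frac1{N_j}\int p_jf_j\le o(1)+C\sum_r\min\left\{\frac{r^\alpha}{N_j},r^{k-1}\right\}r^{\alpha+1-2k}.$$
The last series is dominated by $\sum_rr^{\alpha-k}<\infty$, so it tends to $0$. Thus $\mu(p_*)\le0$, a contradiction.

So $(p_j)$ is bounded, and \eqref{dyadic2} gives $\int_{|y|>r}|y|^{k-1}f_j\le Cr^{\alpha-k}$ for $r\geq1$. Along a subsequence, $p_j\to p$ and $f_j\,dy$ converges weakly to a measure $\nu$ with moments $\mu$. By Lemma \ref{kernel} and \eqref{SG},
$$u_j\to u:=S+p+G\nu=P+p+E\nu\quad\text{locally uniformly}.$$
We have $f_j\to u^{-q}$ where $u>0$, and $f_j\to\infty$ where $u\le0$. Fatou's lemma shows that $u\geq0$ and $\int u^{-q}\le\mu(1)$.

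If $k\geq2$, then $|\nabla^2_xE(x,y)|\le C\la y\ra^{k-1}$ locally uniformly in $x$, so $u\in C^2$. If $k=1$, then $E\nu$ is concave. In both cases $u(z)=0$ would imply $u(x)\le C|x-z|^2$ near $z$. As $2q\geq n$, this is incompatible with $\int u^{-q}<\infty$. Hence $u>0$, $\nu=u^{-q}dy$, and $u$ solves \eqref{eq-main} in the sense of distributions. It is smooth by elliptic regularity, and $G\nu=o(|x|^k)$ by dominated convergence.
\end{proof}

\noindent{\bf\emph{Proof of Theorem \ref{thm-gen}}}
Lemma \ref{rep} provides an admissible profile $S_u$. A profile is a finite sum of homogeneous functions of degrees at least $k$. Hence two profiles that differ by $o(|x|^k)$ are equal, and applying $(-\D)^m$ shows that they have the same $\mu$ and $P$.

Suppose that $S_{u_1}=S_{u_2}$. By Lemma \ref{rep}, $w=u_1-u_2$ is $O(|x|^\alpha)$ for some $\alpha<k$. Moreover,
$$w(-\D)^mw=(u_1-u_2)(u_1^{-q}-u_2^{-q})\le0.$$
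Lemma \ref{gap} gives $(-\D)^mw=0$, that is, $u_1=u_2$. It remains to decide when the map is onto.

\medskip
\noindent\textbf{Case 1} $2q\geq n$.

Let $S$ be admissible. By (A1) and the compactness of the unit sphere of $\Pol_{k-1}$, for large $j$ we have $\mu(p)>0$ whenever $p\not\equiv0$ and $p\geq0$ on $B_j$. Fix such a $j$ and put $F_j(t)=\int_t^\infty g_j$. For $w\in C(\overline B_j)$ consider the function
$$\Pol_{k-1}\ni p\mapsto\mu(p)+\int_{B_j}F_j(S+p+w)\,dx.$$
Its Hessian is positive definite. It tends to $+\infty$ along every ray $\{sp:s>0\}$, because either $\mu(p)>0$, or $p$ is negative somewhere in $B_j$ and $F_j\geq0$ grows quadratically at $-\infty$. So it has a unique critical point $p[w]$, which depends continuously on $w$ by the implicit function theorem. Criticality means that
$$f[w]:=g_j(S+p[w]+w)\mathbf 1_{B_j}$$
has moments $\mu$. In particular $\int f[w]=\mu(1)$, so the continuous map $w\mapsto Gf[w]$ has relatively compact range in $C(\overline B_j)$. Schauder's theorem gives a fixed point $w_j$. The functions $u_j:=S+p[w_j]+Gf[w_j]$ satisfy the assumptions of Lemma \ref{compact}, which yields a solution with profile $S$.

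\medskip
\noindent\textbf{Case 2} $2q<n$.

Here $2k-1>4$, so $k\geq3$. Let $\omega(x)=|x|^2+|x|^{2m-2}$. Then $\int\la y\ra^{k-1}\omega^{-q}<\infty$, and $|E(x,y)|\le C\omega(x)\la y\ra^{k-1}$ by \eqref{Ebound}. For large $N$ the map $u\mapsto N\omega+E(u^{-q})$ is therefore a contraction of
$$\{u\in C(\R^n):|u-N\omega|\le N\omega/2\}$$
for the distance $\sup|u_1-u_2|/\omega$. Its fixed point $u_0$ vanishes at the origin, is positive and smooth elsewhere, and satisfies $(-\D)^mu_0=u_0^{-q}\in L^1(\R^n)$. As $L^1\subset H^{-m}$, we have $u_0\in H^m_{loc}$.

By \eqref{SG}, $u_0=S+N|x|^2+G(u_0^{-q})$, where $S$ is the profile formed from $P=N|x|^{2m-2}$ and the moments of $u_0^{-q}$. This profile is admissible, and $u_0-S=O(|x|^\alpha)$ for some $\alpha<k$ by Lemma \ref{decay}. If $S=S_u$ for a positive solution $u$, then Lemma \ref{gap} applied to $u-u_0$ would give $u=u_0$ as above. This is impossible since $u_0(0)=0$.
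\hfill$\square$
\bigskip

We now take $n=m=3$, so that $k=2$, $q=3$ and $\Phi(x)=\frac{|x|^3}{96\pi}$.

\begin{lemma}\label{auto}
Every solution of \eqref{eq-6th} satisfies $\int_{\R^3}\la y\ra u^{-3}dy<\infty$.
\end{lemma}

\begin{proof}
Let $f=u^{-3}$. As $r\to\infty$, the mean of $\D^2u$ over $\partial B_r$ tends to $\D^2u(0)-\frac1{4\pi}\int|y|^{-1}f$. If this limit were $-\infty$, radial integration would make the mean of $u$ negative for large $r$. Hence $\int|y|^{-1}f<\infty$.

For $x=te$ with $|e|=1$, $t\geq0$, and for $y\neq0$, put $\sigma=e\cdot y/|y|$ and
\begin{align*}
K_1(x,y)&:=|x-y|^3-t^3-|y|^3+3\sigma|y|^2t-\tfrac32(1+\sigma^2)|y|t^2,\\
K_0(x,y)&:=K_1(x,y)+\tfrac12(2+3\sigma-\sigma^3)t^3.
\end{align*}
Then $K_0(\cdot,y)$ is $|\cdot-y|^3$ minus its cubic Taylor polynomial at the origin. By \eqref{line}, $\partial_t^3|te-y|^3$ is non-decreasing, with values in $[-6,6]$. Taylor's formula therefore gives
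\begin{equation}\label{Kbounds}
0\le K_0\le\frac{C|x|^4}{|x|+|y|},\qquad-2|x|^3\le K_1\le0.
\end{equation}
Moreover, uniformly in $e$ and for bounded $y$,
\begin{equation}\label{Kasym}
K_1(te,y)=-\tfrac32(1+\sigma)^2|y|t^2+O(t)\quad\text{as }t\to\infty.
\end{equation}
The function $v:=\frac1{96\pi}\int K_0(\cdot,y)f(y)dy$ satisfies $\D^3v=-f$ and $v=o(|x|^4)$. By \eqref{liouville}, $u=Q+v$ with $Q\in\Pol_4$. Let $Q_j$ denote the homogeneous parts of $Q$. Since $u>0$ we have $Q_4\geq0$, and so $u\geq v-C\la x\ra^3$.

We claim that $\int f<\infty$. Otherwise $\int_Of=\infty$ for some coordinate octant $O$. For $x,y\in O$ we have $\sigma\geq0$, hence $K_0\geq|x|^3+K_1$. Since $K_0\geq0$ everywhere, \eqref{Kasym} gives
$$\liminf_{x\in O,\ |x|\to\infty}\frac{v(x)}{|x|^3}\geq\frac1{96\pi}\int_{O\cap B_R}f\quad\text{for every }R.$$
Then $u\geq|x|^3$ for large $x\in O$, which contradicts $\int_Of=\infty$.

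We may now write, for large $|x|$,
\begin{equation}\label{second}
u(x)=Q_4(x)+W(x)+\frac1{96\pi}\int K_1(x,y)f(y)dy+O(|x|^2),
\end{equation}
where
$$W(x):=Q_3(x)+\frac{|x|^3}{192\pi}\int(2+3\sigma-\sigma^3)f\,dy.$$
The function $W$ is continuous and homogeneous of degree $3$, and $W(e)+W(-e)=\frac1{48\pi}\int f>0$ for unit vectors $e$. The integral in \eqref{second} is $o(|x|^3)$ by \eqref{Kbounds} and \eqref{Kasym}.

Call a unit vector $e$ good if $Q_4(e)>0$ or $W(e)>0$. In a cone around a good vector we have $u\geq c|x|^3$ for large $|x|$, so $|y|f$ is integrable there. If all vectors are good, we are done by compactness. Otherwise there is $e$ with $Q_4(e)=0$ and $W(e)\le0$. Since $u(te)>0$ and $K_1\le0$, \eqref{second} gives $\int|K_1(te,y)|f\,dy\le Ct^2$ for large $t$. By \eqref{Kasym} and Fatou's lemma,
$$\int_{\R^3}\Big(1+\frac{e\cdot y}{|y|}\Big)^2|y|f\,dy<\infty.$$
Thus $|y|f$ is integrable outside every cone around $-e$. Finally, $-e$ is good because $W(-e)>0$.
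\end{proof}

\noindent{\bf\emph{Proof of Theorem \ref{thm-6th}}}
Non-negative affine functions are constant, so (A1) just means $\mu(1)>0$. Setting $M=\frac{\mu(1)}{96\pi}$ and $x_0=\frac{\mu(y)}{\mu(1)}$, the profile \eqref{profile} becomes
$$S=P+M\left(|x|^3-3|x|\,x\cdot x_0\right)=P+M|x-x_0|^3+O(|x|),$$
and (A2) becomes \eqref{adm6}. All assertions except the finiteness of the volume now follow from Lemma \ref{auto} and Theorem \ref{thm-gen}.

Let $r\geq2$ and let $F$ be a face of the cube $[-r,r]^3$. Let $x\in F$ and let $e$ be a unit vector parallel to $F$. We have $u=P+p+Ef$ with $f=u^{-3}$ and $p$ affine, and $P_4\geq0$ by \eqref{adm6}. Differentiating and using \eqref{line}, we get
\begin{equation}\label{fourth}
\partial_e^4u(x)\geq c\int_{B_1}\frac{\mathrm{dist}(y,x+\R e)^4}{|x-y|^5}f(y)\,dy\geq\frac cr.
\end{equation}
We claim that the sets $F_\lambda:=\{x\in F:u(x)\le\lambda\}$ satisfy
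\begin{equation}\label{sublevel}
\mathrm{area}(F_\lambda)\le C\sqrt{\lambda r}.
\end{equation}
Take three collinear points of $F_\lambda$, with consecutive distances $d_1,d_2>0$, and add the midpoints of the two segments. By \eqref{fourth}, the fourth divided difference of $u$ at these five points is at least $c/r$. In this divided difference the midpoints have negative coefficients, and the other three points have coefficients at most $4(d_1d_2)^{-2}$. As $u>0$, we obtain $c/r\le12\lambda(d_1d_2)^{-2}$, that is,
$$d_1d_2\le\ell^2:=C\sqrt{\lambda r}.$$
Now use polar coordinates in the plane of $F$, centered at a point of $F_\lambda$. On a given ray let $t_1$ be the smallest distance $t\geq\ell$ at which the ray meets $F_\lambda$, if there is one. On this ray $F_\lambda$ is contained in $[0,\ell]\cup[t_1,t_1+\ell^2/t_1]$, and the integral of $t\,dt$ over this set is at most $2\ell^2$. This proves \eqref{sublevel}.

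By Lemma \ref{rep} there is $\ve>0$ with $\int|x|^{1+\ve}f<\infty$. Where $u\le r^{1+\ve}$ on $F$ we have $u^{-2}\le|x|^{1+\ve}f$. On the rest of $F$ we apply \eqref{sublevel} with $\lambda=2^jr^{1+\ve}$, $j\geq1$. This gives
$$\int_Fu^{-2}\le\int_F|x|^{1+\ve}f+Cr^{-1-\frac{3\ve}2}.$$
Summing over the six faces and integrating over $r\in(2,\infty)$, we conclude that $\Lambda_u<\infty$.
\hfill$\square$
\bigskip

\noindent{\bf\emph{Proof of Theorem \ref{thm-vol}}}
(i) We keep the notation $q=\frac{2m+n}{2m-n}$, so that $\Lambda_u=\int u^{1-q}$. Let $h$ be the largest even integer not exceeding $m-1$. Since $n,m\geq3$ we have $n(h+1)>2m$, which is equivalent to
\begin{equation}\label{hq}
h(q-1)>2.
\end{equation}
For $0<\delta<1$ and $r=|x|$ set
$$Q(r):=\left((1-r^2)^2+\delta^2\right)^{h/2}(1+r^2)^{m-1-h},\qquad d(r):=|r-1|+\delta.$$
Then $Q\in\Pol_{2m-2}$, and $Q$ is comparable to $d^h(1+r)^{2m-2-h}$, uniformly in $\delta$.

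On radial functions, the operator
$$Jf(r):=\int_0^r\Big(\int_s^r(s/t)^{n-1}dt\Big)f(s)\,ds$$
is a right inverse of $\D$, and its kernel is at most $\min\{s,r-s\}$. Hence
$$J^mf(r)\le\int_0^r(r-s)^{2m-2}sf(s)\,ds\quad\text{for }f\geq0.$$
For $0\le s\le r$ we have $r-s\le1+r$ and $r-s\le d(r)+d(s)\le2d(r)d(s)/\delta$. It follows that
$$J^m(Q^{-q})(r)\le CQ(r)\,\delta^{-h}\int_0^\infty s\,d(s)^hQ(s)^{-q}ds\le C\delta^{1-hq}Q(r).$$
Here we used \eqref{hq} near $s=1$, and $(2m-2)q>h+2$ at infinity.

Consequently, if $\lambda\geq\lambda_\delta:=(C_0\delta^{1-hq})^{\frac1{q+1}}$ with $C_0=C_0(n,m)$ large, the map
$$u\mapsto\lambda Q\pm J^m(u^{-q})$$
is a contraction of the set of continuous radial functions with $|u-\lambda Q|\le\lambda Q/2$, for the distance $\sup|u_1-u_2|/Q$. Its fixed point $u_\lambda$ is a smooth positive solution of $\D^mu=\pm u^{-q}$, and $u_\lambda/(\lambda Q)$ depends continuously on $\lambda$ in the uniform norm. Since $\int Q^{1-q}dx<\infty$, the volume of $u_\lambda$ is continuous in $\lambda$ and tends to $0$ as $\lambda\to\infty$. At $\lambda=\lambda_\delta$ the shell $\{1<|x|<1+\delta\}$ alone contributes at least
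$$c\,\lambda_\delta^{1-q}\,\delta^{1-h(q-1)}\geq c\,\delta^{\frac{2-h(q-1)}{q+1}}.$$
By \eqref{hq} this exceeds $\Lambda$ for small $\delta$, and (i) follows from the intermediate value theorem.

\medskip
(ii) For $\ve\geq0$ and $t\in\R$ the profile $\ve P_4+|x|^3+t|x|^2$ is admissible. Let $u_{\ve,t}$ be the corresponding solution of \eqref{eq-6th}, and let $V(\ve,t)$ be its volume. By Lemma \ref{compact} and uniqueness, $u_{\ve,t}$ depends continuously on $(\ve,t)$ for locally uniform convergence. The same lemma bounds the affine term in \eqref{eq-rep}. So, for bounded $(\ve,t)$, we have $u_{\ve,t}\geq|x|^3/2$ outside a fixed ball. Hence $V$ is continuous.

By uniqueness $u_{0,t}$ is radial. The affine term in \eqref{eq-rep} is then the constant $u_{0,t}(0)>0$, and so $u_{0,t}\geq|x|^3+t|x|^2$. Since $\int u_{0,t}^{-3}=96\pi$, H\"older's inequality gives, for $t,\rho>0$,
$$V(0,t)\le C\rho+\int_{|x|>\rho}\frac{dx}{(|x|^3+t|x|^2)^2}.$$
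Thus $V(0,t)\to0$ as $t\to\infty$.

On the other hand, the proof of \cite[Theorem 1.2]{HW} produces radial solutions of \eqref{eq-6th} with $\D^2u(\infty)=0$ and arbitrarily large volume. Their profiles are radial and have no quartic term, so up to dilation they are of the form $u_{0,t}$. We can therefore choose $t_1,t_2$ with $V(0,t_1)<\Lambda<V(0,t_2)$. These inequalities persist for some $\ve>0$, and so $V(\ve,t)=\Lambda$ for some $t$. The function $\lambda^{-3/2}u_{\ve,t}(\lambda x)$, with $\lambda=\ve^{-2/5}$, is the required solution.
\hfill$\square$

\end{document}
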